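\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tls}{t_{\mathrm{LS}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Rapid Mixing of the Subnet Prune and Regraft Walk\\ on Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methods that infer rooted phylogenetic networks explore the space of networks by applying random rearrangement operations. Under the subnet prune and regraft (SNPR) operation this space is known to be connected, but connectedness does not tell us how long a random exploration takes. In this paper, we show that the random SNPR-walk on the networks with $n$ leaves and $r$ reticulations mixes in $O(m^2\log^3 m)$ steps, where $m=2n+3r-1$ is the number of edges. The bound holds for all $n$ and $r$ and for every starting network. The proof rests on an exact coupling, which turns a random network with $n+2$ leaves and $r-1$ reticulations into a random network with $n$ leaves and $r$ reticulations by merging two leaves and moving one edge. Furthermore, we obtain polynomial mixing times for the walk that uses only local moves, and for the walk that also adds and deletes reticulations under any unimodal prior on their number.
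\end{abstract}

\section{Introduction}
\label{sec:introduction}

Rooted phylogenetic networks describe the history of species that have not only diverged but also exchanged genetic material. Likelihood and Bayesian methods for inferring such a network cannot list all candidates. Instead, they move from one network to the next by a randomly chosen rearrangement operation~\cite{YDLN14,ZODS18}. One of the best studied operations is subnet prune and regraft (SNPR), which is due to Bordewich et al.~\cite{BLS17}. An SNPR relocates the tail of an edge, adds an edge, or deletes an edge. An operation of the first type is called a \emph{tail move}. It stays within a \emph{tier}, the set of all networks with a given leaf set and a given number of reticulations. Gambette et al.~\cite{GvIJ17} introduced closely related operations for networks without parallel edges.

The theory of these operations has so far concentrated on connectedness and on shortest sequences. Tiers are connected~\cite{BLS17}, and linear bounds on their diameter are known in the setting without parallel edges~\cite{JJE18}. Klawitter and Linz~\cite{KL19} characterised the SNPR-distance between a tree and a network. They also found that all shortest sequences between two networks of one tier may leave this tier, and may even descend to a tree. Later work bounds the distance between two networks by generalisations of agreement forests~\cite{Kla19,KLS25}. The motivation for this line of research is to understand how network space can be searched. For a random search, however, short sequences are not enough. A space of small diameter can consist of two halves that are joined by so few operations that a random walk needs exponentially many steps to cross. The quantity that rules this out is the mixing time.

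For trees, mixing times have been studied since Aldous~\cite{Ald00} proved a polynomial bound for the walk that prunes and regrafts single leaves. Schweinsberg~\cite{Sch02} showed that this walk has relaxation time $O(n^2)$, and F\'eray and Teyssier~\cite{FT26} recently showed that it mixes in order $n^2$ steps. Spade et al.~\cite{SHK14} bounded the relaxation times of rearrangement walks on rooted trees. For networks, van Iersel et al.~\cite{vIJ26} have studied how Metropolis--Hastings samplers need to be corrected for symmetries, but we are not aware of any earlier polynomial bound on a mixing time that holds in all tiers. One obstacle is that deleting a leaf from a random tree gives a random tree, whereas deleting a leaf or an edge from a random network does not, in general, give a random network. Another is that an operation must not create a directed cycle, and this is a global condition.

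In this paper, we show that no tier has a bottleneck. Consider the walk that picks two edges at random and, if this is a valid tail move, regrafts the first onto the second. Its stationary distribution gives each network a probability that is inversely proportional to its number of automorphisms. Our main result, Theorem~\ref{thm:main}, states that, on the tier with $n$ leaves and $r$ reticulations, this walk has
\[
\text{relaxation time } O(m^2\log m)\qquad\text{and}\qquad\text{mixing time } O(m^2\log^3 m),
\]
where $m=2n+3r-1$. No relation between $n$ and $r$ is assumed. Thus, although shortest sequences may leave a tier, tail moves alone explore it in nearly quadratic time. We then extend the result to local tail moves and to the walk that uses all three types of SNPR. We do not determine the exact order of the mixing time; our lower bound is linear in $m$.

The proof takes a random network apart from the leaves upwards. At each step the parent of a leaf is either a tree vertex or a reticulation, and the main difficulty is to compare these two alternatives with few moves. We do this with an exact coupling between two tiers (Theorem~\ref{thm:coupling}) and a self-bounding inequality for the edges whose tails have not yet been located (Lemma~\ref{lem:pins}). The surrounding framework is known. Recursive decompositions of variance and entropy appear in the work of Lee and Yau~\cite{LY98} and Jerrum et al.~\cite{JSTV04}, and comparing the parts of a decomposition through couplings is the idea behind the transport flows of Chen et al.~\cite{CFJ25} (see also~\cite{AFST26}). Our coupling is in the spirit of the growth procedures for random trees by R\'emy~\cite{Rem85} and by Luczak and Winkler~\cite{LW04}.

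Section~\ref{sec:preliminaries} fixes notation and defines the walk. In Section~\ref{sec:coupling} we construct the coupling, and in Section~\ref{sec:mixing} we use it to bound the mixing time. Local moves and moves between tiers are the subject of Section~\ref{sec:variants}. Section~\ref{sec:discussion} discusses what remains open.

\section{Preliminaries}
\label{sec:preliminaries}

Here we collect the definitions and the facts about Markov chains that we need. All logarithms are natural, and $H_k=1+\frac12+\dots+\frac1k$. For a set $L$, we abbreviate $L\setminus\{x\}$ and $L\cup\{y\}$ to $L-x$ and $L+y$.

\paragraph{Phylogenetic networks.}
Let $L$ be a non-empty finite set. A \emph{network} on $L$ is a directed acyclic graph with one \emph{root} of in-degree zero and out-degree one, and with \emph{leaves} of in-degree one and out-degree zero that are bijectively labelled by $L$. Every other vertex is an \emph{inner tree vertex}, of in-degree one and out-degree two, or a \emph{reticulation}, of in-degree two and out-degree one. As in~\cite{BLS17,KL19}, parallel edges are allowed. A network with $n$ leaves and $r$ reticulations has
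\[
m(n,r)=2n+3r-1
\]
edges. An edge is \emph{below} a vertex $v$ if its tail is $v$ or a descendant of $v$. We write $e_x$ for the edge that enters the leaf $x$.

\paragraph{Weights.}
We identify networks that are isomorphic by a map that preserves labels. Isomorphisms act on edges as well as vertices, so exchanging two parallel edges is a non-trivial automorphism. The \emph{weight} of a graph $G$, which may carry labels and marked edges, is $\wt(G)=1/|\Aut(G)|$, where automorphisms must fix all labels and marks. Let $Z(n,r)$ be the total weight of the networks on $L$ with $r$ reticulations, where $n=|L|$, and set
\[
\pi_{L,r}(N)=\wt(N)/Z(n,r).
\]
Equivalently, $\pi_{L,r}$ arises by choosing a network with numbered edges uniformly at random and forgetting the numbers. We put $Z(0,r)=Z(n,-1)=0$.

By the orbit--stabiliser theorem, summing over all graphs $G$ and all edges $g$ of $G$ with weight $\wt(G)$ is the same as summing over all marked graphs $(G,g)$ with weight $\wt(G,g)$. Moreover, an invertible construction on marked graphs that commutes with isomorphisms preserves weights. We refer to these two facts as the \emph{marking principle}.

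\paragraph{SNPR.}
A \emph{tail move} of a network $N$ is a pair $(e,g)$ of edges such that the tail $u$ of $e=(u,v)$ is an inner tree vertex, and $g$ is neither incident with $u$ nor below $v$. Its result $N^{e,g}$ is obtained by subdividing $g$, making the new vertex the tail of $e$, and suppressing $u$. Tail moves are the SNPR$^0$ operations of~\cite{KL19}, apart from those that put $e$ back in its old place. An SNPR$^+$ subdivides an edge with a vertex $v'$, subdivides an edge of the resulting graph that is not below $v'$ with a vertex $u'$, and adds the edge $(u',v')$. An SNPR$^-$ deletes an edge from an inner tree vertex to a reticulation and suppresses both end vertices.

Let $g^*$ be the edge that is created when $u$ is suppressed in a tail move $(e,g)$. Then $(e,g^*)$ is a tail move of $N^{e,g}$ that restores $N$, and $(N,e,g)\mapsto(N^{e,g},e,g^*)$ is an involution. By the marking principle, every isomorphism-invariant function $\Phi$ satisfies
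\begin{equation}\label{eq:reversal}
\E\sum_{(e,g)}\Phi(N,e,g)=\E\sum_{(e,g)}\Phi(N^{e,g},e,g^*),
\end{equation}
where $N\sim\pi_{L,r}$ and the sums run over the tail moves of $N$.

\paragraph{Markov chains.}
Let $P$ be a Markov chain on a finite set that is reversible with respect to a positive distribution $\pi$ and stays put with probability at least $\frac12$. Its \emph{Dirichlet form} is
\[
\cE(f)=\tfrac12\sum_{a,b}\pi(a)P(a,b)\bigl(f(a)-f(b)\bigr)^2.
\]
Let $\Ent_\pi(f^2)=\E_\pi[f^2\log f^2]-\E_\pi[f^2]\log\E_\pi[f^2]$. The \emph{relaxation time} $\trel$ and the \emph{log-Sobolev time} $\tls$ are the least numbers, at least one, such that $\Var_\pi(f)\le\trel\,\cE(f)$ and $\Ent_\pi(f^2)\le\tls\,\cE(f)$ for all real functions $f$. The \emph{mixing time} $\tmix(\varepsilon)$ is the least number of steps after which, from every starting state, the chain is within total variation distance $\varepsilon$ of $\pi$. Let $\pi_{\min}$ denote the least value of $\pi$.

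\begin{proposition}\label{prop:known}
Let $\pi$ and $P$ be as above, and let $0<\varepsilon\le\frac14$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Ent_\pi(f^2)\le\bigl(2+\log(1/\pi_{\min})\bigr)\Var_\pi(f)$ for all $f$.
\item $\tmix(\varepsilon)=O\bigl(\tls\log\log(3/\pi_{\min})+\trel\log(1/\varepsilon)\bigr)$, with an absolute constant.
\item $\tmix(\varepsilon)\le\bigl\lceil\trel\log\bigl(1/(\varepsilon\pi_{\min})\bigr)\bigr\rceil$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) follow from results of Diaconis and Saloff-Coste~\cite[Theorem~A.1 and Corollary~3.8]{DSC96}, and (iii) is~\cite[Theorem~12.4]{LP17}.

\paragraph{The SNPR-walk.}
Let $m=m(|L|,r)$. In one step of the \emph{SNPR-walk} on the networks on $L$ with $r$ reticulations, we do nothing with probability $\frac12$. Otherwise, we choose one of the $m^2$ ordered pairs of edges uniformly at random and apply it if it is a tail move. By~\eqref{eq:reversal}, the walk is reversible with respect to $\pi_{L,r}$. Its Dirichlet form is $D(f)/(4m^2)$, where
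\begin{equation}\label{eq:D}
D(f)=\E\sum_{(e,g)}\bigl(f(N)-f(N^{e,g})\bigr)^2.
\end{equation}

\section{Coupling random networks of two tiers}
\label{sec:coupling}

In this section, we show that a random network of one tier can be obtained from a random network of the tier below, with two more leaves, by a single local change. We first need a recurrence and an inequality for the numbers $Z(n,r)$.

To \emph{attach} a new leaf $x$ to an edge $b$, we subdivide $b$ and add an edge from the new vertex to $x$. To \emph{merge} two leaves $y$ and $z$ \emph{into} $x$, we identify them to form a reticulation and give it the new leaf $x$ as its child. For $(n,r)\ne(1,0)$, define
\[
\alpha(n,r)=\frac{m(n-1,r)\,Z(n-1,r)}{Z(n,r)}\qquad\text{and}\qquad
\beta(n,r)=\frac{Z(n+1,r-1)}{2\,Z(n,r)}.
\]
The next lemma is elementary. Counts of networks that are weighted by automorphisms have been studied by Batle~\cite{Bat26}, and we claim no novelty for the recurrence.

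\begin{lemma}\label{lem:recurrence}
Let $x\in L$, $n=|L|$, and $(n,r)\neq(1,0)$. Then
\begin{equation}\label{eq:recurrence}
Z(n,r)=m(n-1,r)\,Z(n-1,r)+\tfrac12\,Z(n+1,r-1).
\end{equation}
Furthermore, $\pi_{L,r}$ is the following mixture.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item With probability $\alpha(n,r)$, attach $x$ to a uniformly random edge of a network with distribution $\pi_{L-x,r}$.
\item With probability $\beta(n,r)$, merge two new leaves $y$ and $z$ into $x$ in a network with distribution $\pi_{L-x+y+z,r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the network is not a single edge, the parent of $x$ is an inner tree vertex or a reticulation. Attaching $x$ is an invertible construction from the networks on $L-x$ with a marked edge to the networks of the first kind. Merging is an invertible construction from the networks on $L-x+y+z$ to the networks of the second kind in which one of the two edges entering the parent of $x$ is marked. Both claims now follow from the marking principle.
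\end{proof}

For $n\ge1$ and $r\ge0$, let
\[
q(n,r)=Z(n+2,r-1)/Z(n,r).
\]
In particular, $q(n,0)=0$.

\begin{lemma}\label{lem:ratio}
Let $n,r\ge1$. Then $q(n,r)\ge q(n+1,r-1)+2$ and $q(n+1,r)\le q(n,r)$.
\end{lemma}

\begin{proof}
We use induction on $r$ and, for fixed $r$, on $n$. The second inequality also holds for $r=0$, so we may assume it for $r-1$. Write $t=q(n+1,r-1)$. If $n=1$, then~\eqref{eq:recurrence} gives $q(1,r)=2m(2,r-1)+t\ge t+2$.

Now let $n\ge2$, and write $s=q(n-1,r)$ and $j=m(n-1,r)$. Note that $m(n+1,r-1)=j+1$. Applying~\eqref{eq:recurrence} to the numerator and the denominator of $q(n,r)$ and dividing both by $Z(n+1,r-1)$, we get
\[
q(n,r)=\frac{j+1+t/2}{j/s+1/2}=\frac{s\,(2j+t+2)}{2j+s}.
\]
By induction, $s\ge q(n,r-1)+2\ge t+2$. Hence $q(n,r)\le s$, and
\[
q(n,r)-(t+2)=\frac{2j\,(s-t-2)}{2j+s}\ge0.
\]
This is the second inequality for $n-1$ and the first for $n$.
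\end{proof}

\begin{corollary}\label{cor:probabilities}
Let $n\ge2$ and $r\ge1$. Then $\alpha(n,r)$ and $\beta(n,r)$ are both at least $1/m(n,r)$.
\end{corollary}

\begin{proof}
Let $j=m(n-1,r)=m(n,r)-2$. By Lemma~\ref{lem:ratio}, we have $\beta(n,r)/\alpha(n,r)=q(n-1,r)/(2j)\ge1/j$, and so $\beta(n,r)\ge1/(j+1)$. We show by induction on $r$ that $\alpha(n,r)\ge1/(r+1)$ for all $n\ge2$. For $r=0$ this is clear. For $r\ge1$, the induction hypothesis and~\eqref{eq:recurrence} give
\[
Z(n+1,r-1)=\frac{(j-1)\,Z(n,r-1)}{\alpha(n+1,r-1)}\le rj\,Z(n,r-1)\le2rj\,Z(n-1,r).
\]
Thus $\beta(n,r)/\alpha(n,r)\le r$, as required.
\end{proof}

Let $M$ be a network on $L+y+z$. We call an edge $e=(u,v)$ of $M$ \emph{free} if $u$ is an inner tree vertex and neither $y$ nor $z$ is $v$ or a descendant of $v$. For a free edge $e$, let $M[e]$ be obtained by identifying $y$ and $z$ to form a reticulation $w$, making $w$ the tail of $e$, and suppressing $u$. Since $e$ is free, $M[e]$ is acyclic. Hence it is a network on $L$ with one more reticulation than $M$. The two edges other than $e$ at $u$ become a single edge of $M[e]$, which we call the \emph{scar}. All remaining edges of $M$ correspond bijectively to the remaining edges of $M[e]$.

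The following theorem is the key to our analysis.

\begin{theorem}\label{thm:coupling}
Let $L\neq\emptyset$ and $r\ge1$. Then there is a random pair $(M,e)$, where $e$ is a free edge of $M$, such that
\[
M\sim\pi_{L+y+z,r-1}\qquad\text{and}\qquad M[e]\sim\pi_{L,r}.
\]
\end{theorem}

\begin{proof}
Let $n=|L|$ and fix $x\in L$. We use induction on $n+2r$. We generate $M$ by applying Lemma~\ref{lem:recurrence} to the leaf $x$, so that $M$ has the required distribution, and we choose $e$ along the way. Let $\pi^A$ and $\pi^B$ be the two parts of $\pi_{L,r}$ that are described in (A) and (B) of the same lemma.

\smallskip\noindent\textbf{Case 1.}
With probability $\beta(n+2,r-1)$, which is zero if $r=1$, we proceed as follows. Let $x'$ and $x''$ be new labels, and let $(K,e)$ be the pair that the induction hypothesis provides for $L-x+x'+x''$ and $r-1$. Obtain $M$ from $K$ by merging $x'$ and $x''$ into $x$. The edge $e$ is still free, and $M[e]$ is obtained from $K[e]$ by the same merging. Hence $M[e]\sim\pi^B$.

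\smallskip\noindent\textbf{Case 2.}
With probability $\alpha(n+2,r-1)$, we obtain $M$ by attaching $x$ to a uniformly random edge $b$ of a network $K\sim\pi_{L-x+y+z,r-1}$. There are two options for $e$.

Option (a) is $e=e_x$. This edge is free, and $M[e]$ is then obtained from $K$ by merging $y$ and $z$ into $x$. If $n=1$, we always take this option. As $\pi_{L,r}=\pi^B$ for $n=1$, the proof is then complete.

So let $n\ge2$. By the induction hypothesis for $L-x$ and $r$, we can generate $K$ together with a free edge $e'$ such that $K[e']\sim\pi_{L-x,r}$. Given $(K,e')$, the edge $b$ is uniform. With $j=m(n-1,r)$, the network $K$ has $j+1$ edges and $K[e']$ has $j$ edges. Let $b_0$ be the edge that enters the tail of $e'$. The edges of $K$ other than $b_0$ correspond bijectively to the edges of $K[e']$. Option (b) is $e=e'$, where we take the upper half of $e'$ if $b=e'$. This edge is free in $M$. If $b\ne b_0$, then $M[e]$ is obtained from $K[e']$ by attaching $x$ to the edge that corresponds to $b$.

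Toss an independent coin with success probability
\[
\vartheta=q(n,r)/q(n-1,r),
\]
which is at most one by Lemma~\ref{lem:ratio}. Take option (b) if $b\neq b_0$ and the coin succeeds, and take option (a) otherwise. Given $(K,e')$, the probability of (b) is always $\vartheta j/(j+1)$, so the option that we take is independent of $(K,e')$. Consequently, $M[e]\sim\pi^B$ given (a), and $M[e]\sim\pi^A$ given (b).

\smallskip
It remains to compute the overall probability of option (b). It is
\[
\frac{(j+1)\,Z(n+1,r-1)}{Z(n+2,r-1)}\cdot\frac{Z(n+2,r-1)\,Z(n-1,r)}{Z(n,r)\,Z(n+1,r-1)}\cdot\frac{j}{j+1}
=\frac{j\,Z(n-1,r)}{Z(n,r)}=\alpha(n,r).
\]
Therefore $M[e]$ has distribution $\alpha(n,r)\pi^A+\beta(n,r)\pi^B=\pi_{L,r}$.
\end{proof}

\section{Using the coupling to bound the mixing time}
\label{sec:mixing}

We first explain the plan. We would like to apply Lemma~\ref{lem:recurrence} repeatedly and bound the variance of a function by induction. If the parent of $x$ is an inner tree vertex, however, we cannot simply discard $x$, because a tail move of the smaller network need not correspond to a single tail move of the larger one. We therefore keep the parent of $x$ as a labelled vertex of degree two, which we call a pin. Moving the pin stands for a tail move of $e_x$.

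\paragraph{Pinned networks.}
Let $C$ be a finite set disjoint from $L$. A \emph{pinned network} of \emph{type} $(L,r,C)$ is obtained from a network on $L$ with $r$ reticulations, its \emph{base}, by subdividing edges with vertices that are bijectively labelled by $C$. These vertices are the \emph{pins}. If the base has $k$ edges and $|C|=p$, then the pinned network has $k+p$ edges, and there are $k(k+1)\cdots(k+p-1)$ \emph{placements} of the pins on the base. A uniformly random placement is obtained by inserting the pins one by one, in any order, each on a uniformly random edge of the current graph. Let $\mu_{L,r,C}$ be the distribution of a base from $\pi_{L,r}$ with a uniformly random placement. By the marking principle, $\mu_{L,r,C}$ is proportional to weight.

Tail moves of pinned networks are defined exactly as for networks; pins do not count as inner tree vertices. Equation~\eqref{eq:reversal} remains valid, and we define $D(f)$ by~\eqref{eq:D}, now with $N\sim\mu_{L,r,C}$. A \emph{move of the pin} $c$ suppresses $c$ and reinserts it on one of the $k+p-1$ edges of the resulting graph. Let $Q(f)$ be the expected sum of $(f(N)-f(N'))^2$ over all moves of all pins, where $N'$ is the result of the move.

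\paragraph{Comparing distributions.}
Fix a function $f$. For two distributions $\mu$ and $\nu$ on its domain, let
\[
W(\mu,\nu)=\min\Bigl(\E\bigl(f(N)-f(N')\bigr)^2\Bigr)^{1/2},
\]
where the minimum is over all couplings with $N\sim\mu$ and $N'\sim\nu$. This is the quadratic Wasserstein distance between the two distributions of $f$, so it satisfies the triangle inequality. Mixing couplings shows that $W^2$ is convex, that is,
\[
W\Bigl(\sum_i\theta_i\mu_i,\sum_i\theta_i\nu_i\Bigr)^2\le\sum_i\theta_i\,W(\mu_i,\nu_i)^2
\]
for every probability vector $(\theta_i)$.

\begin{lemma}\label{lem:decomposition}
Let $\mu=\sum_i\theta_i\mu_i$ be a mixture with $\theta_i\ge\theta_*>0$ for all $i$, and let $S=\sum_i\theta_iW(\mu_i,\mu)^2$. Then
\begin{align*}
\Var_\mu(f)&\le\sum_i\theta_i\Var_{\mu_i}(f)+S,\\
\Ent_\mu(f^2)&\le\sum_i\theta_i\Ent_{\mu_i}(f^2)+\bigl(2+\log(1/\theta_*)\bigr)S.
\end{align*}
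\end{lemma}

\begin{proof}
The first inequality follows from the law of total variance and $|\E_{\mu_i}f-\E_\mu f|\le W(\mu_i,\mu)$. For the second, let $G(i)=(\E_{\mu_i}f^2)^{1/2}$. Then $\Ent_\mu(f^2)=\sum_i\theta_i\Ent_{\mu_i}(f^2)+\Ent_\theta(G^2)$. By Minkowski's inequality, $|G(i)-(\E_\mu f^2)^{1/2}|\le W(\mu_i,\mu)$. Thus $\Var_\theta(G)\le S$, and Proposition~\ref{prop:known}(i) applies.
\end{proof}

The next lemma bounds the effect of forcing one pin onto a given edge. Moving this pin to a random place does not remove the effect, since the edge is left with too many other pins. However, the remaining bias is a mixture of biases of the original kind.

\begin{lemma}\label{lem:pins}
Fix a base with $k$ edges, one of its edges $h$, and a set $C$ of pins. Let $\nu$ be the uniform distribution on placements, and let $\nu_c$ be $\nu$ conditioned on the pin $c$ lying on $h$. Let $V_c$ be the expected sum, under $\nu$, of the squared changes of $f$ over all moves of $c$, and let $V=\sum_{c\in C}V_c$. Then, for each $c\in C$,
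\[
W(\nu_c,\nu)^2\le2V_c+\frac8k\,V.
\]
\end{lemma}

\begin{proof}
Let $s=k+|C|-1$ and $\varphi_c=W(\nu_c,\nu)$. Take a placement from $\nu_c$ and apply one of the $s$ moves of $c$ uniformly at random. Let $\nu_c'$ be the distribution of the result. A given pin lies on $h$ with $\nu$-probability $1/k$. Hence $\nu_c\le k\nu$, and so $W(\nu_c,\nu_c')^2\le(k/s)V_c$.

Consider a placement of the pins in $C-c$ that has $\ell$ pins on $h$. It can be extended in $1+\ell$ ways by putting $c$ on $h$, and the mean of $1+\ell$ under the uniform distribution is $s/k$. Therefore $\nu_c'$ has density $(k/s)(1+\ell)$ with respect to $\nu$. In other words,
\[
\nu_c'=\frac ks\,\nu+\frac1s\sum_{d\in C-c}\nu_d.
\]
The triangle inequality and convexity now give
\begin{equation}\label{eq:selfbound}
\varphi_c\le\Bigl(\frac ks\,V_c\Bigr)^{1/2}+\Bigl(\frac1s\sum_{d\in C-c}\varphi_d^2\Bigr)^{1/2}.
\end{equation}
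Let $\|\varphi\|^2=\sum_c\varphi_c^2$. Taking Euclidean norms over $c$ in~\eqref{eq:selfbound} and using $|C|-1=s-k$, we obtain
\[
\|\varphi\|\le(kV/s)^{1/2}+(1-k/s)^{1/2}\,\|\varphi\|.
\]
Since $1-(1-k/s)^{1/2}\ge k/(2s)$, it follows that $\|\varphi\|^2\le4sV/k$. Substituting this into~\eqref{eq:selfbound} and squaring yields the lemma, because $k\le s$.
\end{proof}

\paragraph{Removing the parent of a leaf.}
For the next two lemmata, fix a type $(L,r,C)$ and a leaf $x\in L$. Write $\mu=\mu_{L,r,C}$, $n=|L|$, $k=m(n,r)$, and $p=|C|$, and assume that $k+p\ge2$. Let $F_c$, $A$, and $B$ be the events that the parent of $x$ is the pin $c$, an inner tree vertex, and a reticulation, respectively. Let $F_0=A\cup B$. We denote the conditional distributions by $\mu_c$, $\mu_A$, $\mu_B$, and $\mu_0$, and omit all terms that belong to events of probability zero.

Inserting the pin $c$ last shows that $F_c$ has probability $1/(k+p-1)$, whatever the base and the placement of the other pins. Consequently, with $\alpha=\alpha(n,r)$ and $\beta=\beta(n,r)$,
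\[
\theta:=\mu(F_0)=\frac{k-1}{k+p-1},\qquad\mu(A)=\theta\alpha,\qquad\mu(B)=\theta\beta.
\]
Given $F_0$, the base has distribution $\pi_{L,r}$, and the pins are placed uniformly on its $k-1$ edges other than $e_x$. Together with Lemma~\ref{lem:recurrence}, this gives three reductions to types with $k+p-1$ edges.
\begin{enumerate}[label=(R\arabic*)]
\item Suppressing $c$ identifies $\mu_c$ with $\mu_{L,r,C-c}$.
\item Deleting the leaf $x$ and turning its parent into a pin labelled $x$ identifies $\mu_A$ with $\mu_{L-x,r,C+x}$. The new base has $k-2$ edges. The non-trivial moves of the pin $x$ are precisely the tail moves $(e_x,g)$ of the original pinned network.
\item Merging $y$ and $z$ into $x$ maps $\mu_{L-x+y+z,r-1,C}$ to $\mu_B$. The new base has $k-1$ edges.
\end{enumerate}
In each case, we regard $f$ as a function on the reduced type. Apart from the moves of the pin $x$ in (R2), each tail move or pin move of a reduced pinned network is a move of the same kind of the original one, and distinct moves remain distinct. The moves that arise in this way do not include the moves of $c$ in (R1), the tail moves $(e_x,g)$ in (R2), or the tail moves $(e,e_x)$ in (R3).

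We single out the following parts of the sums $D(f)$ and $Q(f)$:
\begin{itemize}
\item $D_x$, the contribution of the tail moves $(e_x,g)$, which exist only on $A$;
\item $D_B$, the contribution of the tail moves $(e,e_x)$ on $B$;
\item $Q_F$, the contribution of the moves of $c$ on $F_c$, summed over all $c\in C$;
\item $Q_A$, the contribution of all pin moves on $A$.
\end{itemize}
We will apply Lemma~\ref{lem:decomposition} twice, first to split $\mu$ into $\mu_0$ and the $\mu_c$, and then to split $\mu_0$ into $\mu_A$ and $\mu_B$. The two resulting error terms are
\begin{align*}
S_1&=\theta\,W(\mu_0,\mu)^2+\sum_{c\in C}\mu(F_c)\,W(\mu_c,\mu)^2,\\
S_2&=\theta\bigl(\alpha\,W(\mu_A,\mu_0)^2+\beta\,W(\mu_B,\mu_0)^2\bigr).
\end{align*}

\begin{lemma}\label{lem:S1}
$S_1\le3Q_F$.
\end{lemma}

\begin{proof}
A uniformly random move of $c$ transforms $\mu_c$ into $\mu$. Hence
\[
\sigma^2:=\sum_{c\in C}\mu(F_c)\,W(\mu_c,\mu)^2\le\frac{Q_F}{k+p-1}.
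\]
If $k=1$, then $\theta=0$ and we are done. Otherwise $k\ge3$. Let $\delta=W(\mu_0,\mu)$. By convexity, the triangle inequality, and Minkowski's inequality,
\[
\delta\le\Bigl(\sum_{c\in C}\mu(F_c)\bigl(\delta+W(\mu_c,\mu)\bigr)^2\Bigr)^{1/2}\le(1-\theta)^{1/2}\delta+\sigma.
\]
Thus $\delta\le2\sigma/\theta$, and so $\theta\delta^2\le4\sigma^2/\theta\le4Q_F/(k-1)$. Altogether, $S_1\le5Q_F/(k-1)\le3Q_F$.
\end{proof}

\begin{lemma}\label{lem:S2}
If $n=1$ or $r=0$, then $S_2=0$. Otherwise $k\ge6$ and
\[
S_2\le6D_B+24D_x+\frac{48}{k-2}\,Q_A.
\]
\end{lemma}

\begin{proof}
If $n=1$ or $r=0$, then at most one of $A$ and $B$ can occur, so $S_2=0$. Assume that $n\ge2$ and $r\ge1$. By convexity,
\begin{equation}\label{eq:S2}
S_2\le2\theta\alpha\beta\,W(\mu_A,\mu_B)^2.
\end{equation}

Let $(M,e)$ be the pair from Theorem~\ref{thm:coupling} for $L-x$ and $r$. Place the pins of $C$ uniformly on $M$, and merge $y$ and $z$ into $x$. The result $N$ has distribution $\mu_B$. Let $w$ be the parent of $x$ in $N$. If $e$ has received pins, we now write $e$ for its topmost segment. Since $e$ is free in $M$, the pair $(e,e_x)$ is a tail move of $N$. Let $N'$ be its result, and let $g^*$ be the edge that is created by suppressing the old tail of $e$. Lastly, let $N''$ be the result of the tail move $(e_x,g^*)$ of $N'$. Figure~\ref{fig:exchange} illustrates the two moves.

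\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,scale=0.85,every node/.style={inner sep=2pt}]
\begin{scope}
\node (w) at (0,2) {$w$}; \node (x) at (0,0) {$x$};
\node (u) at (2,1.6) {$u$}; \node (v) at (1.3,0) {$v$};
\draw[->] (-0.5,2.9)--(w); \draw[->] (0.5,2.9)--(w);
\draw[->] (w)--node[left]{$e_x$}(x);
\draw[->] (2,2.9)--(u); \draw[->] (u)--(2.7,0.2);
\draw[->,very thick] (u)--node[left]{$e$}(v);
\node at (1.2,-0.8) {$N$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\node (w) at (0,2) {$w$}; \node (x) at (-0.7,0) {$x$};
\node (u) at (0,1) {$\bullet$}; \node (v) at (0.9,0) {$v$};
\draw[->] (-0.5,2.9)--(w); \draw[->] (0.5,2.9)--(w);
\draw[->] (w)--(u); \draw[->] (u)--(x);
\draw[->,very thick] (u)--node[above right]{$e$}(v);
\draw[->] (2,2.9)--node[right]{$g^*$}(2.5,0.2);
\node at (1.2,-0.8) {$N'$};
\end{scope}
\begin{scope}[xshift=11cm]
\node (w) at (0,2) {$w$}; \node (v) at (0,0) {$v$};
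\node (u) at (2,1.6) {$\bullet$}; \node (x) at (1.3,0) {$x$};
\draw[->] (-0.5,2.9)--(w); \draw[->] (0.5,2.9)--(w);
\draw[->,very thick] (w)--node[left]{$e$}(v);
\draw[->] (2,2.9)--(u); \draw[->] (u)--(2.7,0.2);
\draw[->] (u)--node[left]{$e_x$}(x);
\node at (1.2,-0.8) {$N''$};
\end{scope}
\end{tikzpicture}
\caption{The two tail moves in the proof of Lemma~\ref{lem:S2}. Together they exchange the tails of $e$ and $e_x$.}
\label{fig:exchange}
\end{figure}

We bound three terms. First, the move from $N$ to $N'$ is one of those counted by $D_B$. Therefore
\begin{equation}\label{eq:first}
\theta\beta\;\E\bigl(f(N)-f(N')\bigr)^2\le D_B.
\end{equation}

Second, we bound $(f(N')-f(N''))^2$ by the sum of the corresponding terms over all edges $e$ for which $(e,e_x)$ is a tail move of $N$, and apply~\eqref{eq:reversal}. This gives an expectation over $N'\sim\mu$ of a sum over certain tail moves $(e,g^*)$ of $N'$. In each of them, $e$ is the edge of $N'$ that shares its tail with $e_x$, so $e$ is determined by $N'$. The term that belongs to $g^*$ is the term of $D_x$ for the move $(e_x,g^*)$. Hence
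\begin{equation}\label{eq:second}
\theta\beta\;\E\bigl(f(N')-f(N'')\bigr)^2\le D_x.
\end{equation}

Third, let $\mu''$ be the distribution of $N''$. We have $N''\in A$, and (R2) turns $N''$ into a pinned network with base $M[e]$ in which the pin $x$ lies on the scar. The placements of $C$ on $M$ correspond bijectively to the placements of $C+x$ on $M[e]$ with $x$ on the scar, because the pin $x$ divides the scar into the two edges that it came from. Given $(M,e)$, the placement is therefore uniform subject to $x$ lying on the scar. Moreover, $M[e]\sim\pi_{L-x,r}$ by Theorem~\ref{thm:coupling}, so an unconditioned uniform placement on $M[e]$ has distribution $\mu_A$. We apply Lemma~\ref{lem:pins} for each outcome of $(M,e)$. Its bound does not depend on which edge is the scar. By convexity and (R2), we obtain
\begin{equation}\label{eq:third}
\theta\alpha\;W(\mu'',\mu_A)^2\le2D_x+\frac8{k-2}\,(D_x+Q_A)\le4D_x+\frac8{k-2}\,Q_A.
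\end{equation}

By the triangle inequality, $W(\mu_A,\mu_B)^2$ is at most three times the sum of $W(\mu'',\mu_A)^2$ and the two expectations in~\eqref{eq:first} and~\eqref{eq:second}. Substituting into~\eqref{eq:S2} gives
\[
S_2\le6\alpha\,(D_B+D_x)+6\beta\Bigl(4D_x+\frac8{k-2}\,Q_A\Bigr),
\]
and the lemma follows from $\alpha+\beta=1$.
\end{proof}

We can now carry out the induction. Let $\lambda(k)=3+48H_k$.

\begin{proposition}\label{prop:induction}
Let $\mu=\mu_{L,r,C}$, $k=m(|L|,r)$, and $p=|C|$. Then every function $f$ satisfies
\begin{align*}
\Var_\mu(f)&\le\bigl(\lambda(k)+24\bigr)D(f)+\lambda(k)\,Q(f),\\
\Ent_\mu(f^2)&\le\bigl(2+\log(k+p)\bigr)\Bigl(\bigl(\lambda(k)+24\bigr)D(f)+\lambda(k)\,Q(f)\Bigr).
\end{align*}
\end{proposition}

\begin{proof}
We use induction on $k+p$. If $k+p=1$, then there is only one pinned network. Otherwise, fix a leaf $x$. Two applications of Lemma~\ref{lem:decomposition} give
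\[
\Var_\mu(f)\le\sum_{c\in C}\mu(F_c)\Var_{\mu_c}(f)+\mu(A)\Var_{\mu_A}(f)+\mu(B)\Var_{\mu_B}(f)+S_1+S_2.
\]
We bound the conditional variances by the induction hypothesis, using (R1)--(R3), and we bound $S_1$ and $S_2$ by Lemmata~\ref{lem:S1} and~\ref{lem:S2}. The result is a linear combination of the terms of $D(f)$ and $Q(f)$. Their coefficients are as follows.
\begin{itemize}
\item A term of $D_x$ receives $\lambda(k-2)$ as a pin move in (R2), and at most $24$ from $S_2$.
\item A term of $D_B$ receives nothing from the reductions, and at most $6$ from $S_2$.
\item Any other term of $D(f)$ receives at most $\lambda(k)+24$, from one reduction.
\item A term of $Q_F$ receives nothing from the reductions, and $3$ from $S_1$.
\item A term of $Q_A$ receives at most $\lambda(k-2)$ from (R2) and, only if $k\ge6$, at most $48/(k-2)$ from $S_2$. The total is at most $\lambda(k)$, since $\frac1{k-2}\le\frac1{k-1}+\frac1k$ for $k\ge4$.
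\item Any other term of $Q(f)$ receives at most $\lambda(k)$, from one reduction.
\end{itemize}
This proves the first inequality. In both applications of Lemma~\ref{lem:decomposition}, all non-zero mixture weights are at least $1/(k+p)$; for $\alpha$ and $\beta$ this is Corollary~\ref{cor:probabilities}. Hence the same computation with the entropy part of that lemma proves the second inequality.
\end{proof}

Taking $C=\emptyset$ leads to our main result.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $r\ge0$, and $m=2n+3r-1\ge3$. The SNPR-walk on the networks with $n$ leaves and $r$ reticulations satisfies
\[
\trel\le4m^2(27+48H_m)\qquad\text{and}\qquad\tls\le4m^2(27+48H_m)(2+\log m).
\]
Consequently, for $0<\varepsilon\le\frac14$,
\[
\tmix(\varepsilon)=O\bigl(m^2\log^3m+m^2\log m\,\log(1/\varepsilon)\bigr),
\]
with a constant that does not depend on $n$, $r$, or $\varepsilon$.
\end{theorem}

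\begin{proof}
The Dirichlet form of the walk is $D(f)/(4m^2)$, so the first two bounds follow from Proposition~\ref{prop:induction}. Induction with~\eqref{eq:recurrence} shows that $Z(n,r)\le m!$, and a network has at most $m!$ automorphisms. Thus $\pi_{\min}\ge(m!)^{-2}$, and $\log\log(3/\pi_{\min})=O(\log m)$. Now apply Proposition~\ref{prop:known}(ii).
\end{proof}

For comparison, $\tmix(\frac14)=\Omega(m)$ as $m\to\infty$. Indeed, the walk can reach at most $(m^2+1)^t$ networks in $t$ steps. Each of them has probability at most $1/Z(n,r)$, and~\eqref{eq:recurrence} gives $Z(n,r)\ge2^{-r}Z(n+r,0)=\exp(\Omega(m\log m))$.

\section{Local moves and moves between tiers}
\label{sec:variants}

In this section, we transfer Theorem~\ref{thm:main} to other ways of searching network space. Two variants are immediate. Suppose that, after choosing $e$, we regraft it to a uniformly random valid position, including its old one. There are at most $m$ such positions, and they are the same before and after the move. So this walk is again reversible with respect to $\pi_{L,r}$, its Dirichlet form is at least that of the SNPR-walk, and the same bounds hold. Similarly, if a fixed fraction of the steps is replaced by other moves that are reversible with respect to $\pi_{L,r}$, such as head moves~\cite{GvIJ17}, then the bounds change by at most a constant factor.

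We call a tail move $(e,g)$ \emph{local} if $g$ and $g^*$ have a vertex in common. These moves are the analogue of the distance-1 tail moves of Janssen et al.~\cite{JJE18}. The reverse of a local move is local, and each edge $e$ has at most four local moves. The \emph{local walk} does nothing with probability $\frac12$. Otherwise, it chooses $e$ uniformly at random and applies each local move $(e,g)$ with probability $\frac14$.

\begin{theorem}\label{thm:local}
On every tier with $m\ge3$ edges, the local walk has $\tmix(\frac14)=O(m^4\log^3m)$.
\end{theorem}

\begin{proof}
The local walk is reversible with respect to $\pi_{L,r}$. Its Dirichlet form is $D_{\mathrm{loc}}(f)/(16m)$, where $D_{\mathrm{loc}}(f)$ is the contribution of the local moves to $D(f)$.

Let $G$ be a graph that is obtained from a network by detaching an edge $e=(u,v)$ from an inner tree vertex $u$ and suppressing $u$. Call an edge of $G$ a \emph{position} if it is neither $e$ nor below $v$, and let $G_g$ be the network that is obtained by regrafting $e$ to the position $g$. By the marking principle,
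\[
D(f)=\frac1{Z(n,r)}\sum_G\wt(G)\sum_{g,g'}\bigl(f(G_g)-f(G_{g'})\bigr)^2,
\]
where $g$ and $g'$ run over the positions of $G$. The same formula holds for $D_{\mathrm{loc}}(f)$ if we sum only over adjacent positions. Every edge that enters the tail of a position is itself a position. Hence each position is joined to the edge at the root, and any two positions are joined by a sequence of at most $m$ distinct positions in which consecutive ones are adjacent. Applying the Cauchy--Schwarz inequality to each of the at most $m^2$ pairs gives $D(f)\le m^3D_{\mathrm{loc}}(f)$. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

We now allow all three types of SNPR. Fix $L$ with $|L|=n$ and an integer $R\ge1$. Let $(\omega_0,\ldots,\omega_R)$ be a positive probability vector that is \emph{unimodal}, that is, first non-decreasing and then non-increasing. Examples are uniform, truncated geometric, and truncated Poisson priors. Our target distribution is $\Pi=\sum_r\omega_r\pi_{L,r}$. Write $m_r=m(n,r)$ and, for $0\le r<R$,
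\[
a_r=\frac{\omega_r}{m_r(m_r+1)\,Z(n,r)}\qquad\text{and}\qquad b_r=\frac{\omega_{r+1}}{2(r+1)\,Z(n,r+1)}.
\]
These numbers can be computed in polynomial time from~\eqref{eq:recurrence}. At a network with $r$ reticulations, the \emph{full SNPR-walk} does nothing with probability $\frac12$, and takes each of the following actions with probability $\frac16$.
\begin{itemize}
\item Choose a uniformly random ordered pair of edges, and apply it if it is a tail move.
\item If $r<R$, subdivide a uniformly random edge with $v'$, and choose one of the resulting $m_r+1$ edges uniformly at random. If it is not below $v'$, carry out the corresponding SNPR$^+$ with probability $\min\{1,b_r/a_r\}$.
\item If $r>0$, choose one of the $2r$ edges that enter a reticulation uniformly at random. If its tail is an inner tree vertex, carry out the corresponding SNPR$^-$ with probability $\min\{1,a_{r-1}/b_{r-1}\}$.
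\end{itemize}

\begin{theorem}\label{thm:full}
Let $m=m(n,R)$, let $\omega_{\min}=\min_r\omega_r$, and let $0<\varepsilon\le\frac14$. The full SNPR-walk is reversible with respect to $\Pi$, and
\[
\trel=O(R^2m^2\log m),\qquad
\tmix(\varepsilon)=O\Bigl(R^2m^2\log m\,\Bigl(m\log m+\log\frac1{\varepsilon\,\omega_{\min}}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
By the marking principle, there is a weight-preserving correspondence between the networks $N$ with $r$ reticulations and a marked SNPR$^+$, and the networks $N'$ with $r+1$ reticulations and a marked SNPR$^-$. Let $J_r$ be the total weight of these objects, and let $\eta_r$ be the distribution of $(N,N')$ when one of them is chosen proportionally to its weight. Under $\Pi$, the probability flow per unit of weight is $\frac16\min\{a_r,b_r\}$ in both directions. This shows reversibility.

Each $N$ admits at most $m_r(m_r+1)$ choices of an SNPR$^+$. It admits at least half as many, because the second edge may always be the upper half of the first, and because any two distinct edges can be used in at least one order. Each $N'$ admits at most $2(r+1)$ choices of an SNPR$^-$. It also admits at least half as many, because at most $r+1$ edges leave a reticulation and the child of the root is not a reticulation. It follows that
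\[
\min\{a_r,b_r\}\,J_r\ge\tfrac12\,\gamma_r,\qquad\text{where }\gamma_r=\min\{\omega_r,\omega_{r+1}\},
\]
and that the marginals of $\eta_r$ have density at most two with respect to $\pi_{L,r}$ and $\pi_{L,r+1}$.

Let $\bar f_r$, $v_r$, and $D_r$ be the mean, the variance, and the sum~\eqref{eq:D} of $f$ under $\pi_{L,r}$. Let $\Delta_r=\E_{\eta_r}(f(N)-f(N'))^2$. By the previous paragraph,
\begin{equation}\label{eq:full}
\cE(f)\ge\frac1{12m^2}\sum_r\omega_rD_r+\frac1{12}\sum_{r<R}\gamma_r\Delta_r
\end{equation}
and $(\bar f_r-\bar f_{r+1})^2\le3\,(2v_r+2v_{r+1}+\Delta_r)$. As $\omega$ is unimodal, one of the sums $\sum_{i\le r}\omega_i$ and $\sum_{j>r}\omega_j$ is at most $R\gamma_r$. Using the Cauchy--Schwarz inequality, we get
\begin{align*}
\Var_\Pi(f)&=\sum_r\omega_rv_r+\sum_{i<j}\omega_i\omega_j(\bar f_i-\bar f_j)^2
\le\sum_r\omega_rv_r+R^2\sum_{r<R}\gamma_r(\bar f_r-\bar f_{r+1})^2\\
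&\le(1+12R^2)\sum_r\omega_rv_r+3R^2\sum_{r<R}\gamma_r\Delta_r.
\end{align*}
Proposition~\ref{prop:induction} gives $v_r\le(27+48H_m)D_r$, so the bound on $\trel$ follows from~\eqref{eq:full}. Lastly, $\Pi_{\min}\ge\omega_{\min}(m!)^{-2}$, and Proposition~\ref{prop:known}(iii) yields the bound on $\tmix$.
\end{proof}

\section{Concluding remarks}
\label{sec:discussion}

We have shown that random tail moves mix on every tier in a number of steps that is nearly quadratic in the size of the networks. Polynomial bounds persist if only local moves are allowed, and if reticulations may be added and deleted. Hence neither the acyclicity constraint nor a large number of reticulations creates an obstacle to a random search.

Our theorems concern target distributions that do not involve data. Some restriction of this kind is necessary, since posterior distributions can force exponentially slow mixing already for trees~\cite{MV06}. It would be interesting to find conditions on the data under which the posterior on networks can be sampled efficiently. Note also that our stationary distribution is the one that the uncorrected walk produces, in which a network is weighted by the reciprocal of its number of automorphisms. We have not analysed samplers that correct for these symmetries~\cite{vIJ26}.

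Two further problems remain. The first is to close the gap between the linear lower bound and the nearly quadratic upper bound, and to decide whether the exponent depends on the ratio of $r$ to $n$. The second is to treat the classes of tree-child, reticulation-visible, and tree-based networks. None of them embeds isometrically into the space of all networks~\cite{KL19}, and our proof does not apply to them, as it uses that a network stays in the space when a leaf is removed or two leaves are merged. We therefore ask whether the SNPR-walk mixes in polynomial time on each connected tier of these classes.

\end{document}
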